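# Monotonic spectral function and mass bounds of the flavored fermion in holographic QCD

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study analytically the two-point function of the worldvolume fermion on the flavor branes of the D4/D8 and D3/D7 models. On the black brane we construct the renormalized retarded Green function. We prove that its spectral function increases strictly along every timelike ray in the frequency–momentum plane, for both helicities and every harmonic on $S^4$. It also increases with frequency at fixed timelike momentum, with one partial exception in the D3/D7 model. Hence the correlator has no thermal-mass peak and no plasmino peak, and the hard-thermal-loop dispersion curves previously reported for it are excluded. On the bubble background we prove closed two-sided bounds on the positions of all poles.

## 1 Introduction

Probe flavor branes in Witten's background [2, 3] carry fermions whose action is fixed by string theory [4]. Their correlators therefore give a test, with no adjustable bulk mass, of how fermionic excitations behave at strong coupling. At weak coupling the hard thermal loop (HTL) approximation gives a hot fermion a thermal mass and two dispersion branches, the normal mode and the plasmino [5]. It is natural to ask whether these features survive.

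Li, Zhang and Li [1] computed the worldvolume correlator numerically in the D4/D8 and D3/D7 models. In the confined phase they found discrete peaks, related to the numerical spectrum of Heise and Svendsen [6]. In the deconfined phase they found no finite term in the on-shell action and introduced a rescaled correlator. From it they obtained HTL-like curves, with thermal masses $2.9\times2\pi T$ and $4.8\times2\pi T$ respectively. Similar curves were later reported with instantons [7], and for a light bottom-up fermion [8].

Seo, Sin and Zhou [9], on the other hand, found numerically no thermal mass for a massless five-dimensional fermion on the D8-brane. They dropped the $S^4$, and left the position-dependent mass that it generates for future work. Thermal correlators of worldvolume fermions in other intersections were computed numerically in [10]. Positivity of holographic fermion spectral functions is known analytically [11], but it does not exclude peaks.

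In this work we decide the question for the worldvolume fermion by proof. We obtain three results.

1. The deconfined correlator has a finite renormalized part. The limit used in [1] selects a real contact term instead.
2. The spectral function is strictly monotonic at timelike momenta (Theorem 1), so there is no thermal mass or plasmino.
3. Every pole of the confined correlator lies in an explicit interval, whose relative width shrinks as the inverse square of the excitation number (Theorem 2).

The proof of Theorem 1 writes derivatives of the spectral function as sine transforms of decreasing functions. One ingredient is Hartman's method for the modulus of an oscillatory solution [12], which we reproduce in the form needed. Phase-integral formulas for spectral densities also appear in the theory of spectral concentration [13]. Comparison potentials were used for vector meson masses in [14].

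Section 2 reduces the Dirac equation and Section 3 defines the correlator. Sections 4 and 5 treat the deconfined and confined phases, and Section 6 gives a summary. A polynomial inequality is proved in the Appendix.

## 2 The $\mathrm D_p/\mathrm D_{p+4}$ model and its bulk spinor

We take $p=3,4$, zero density and the massless embeddings of [1]. Define

$$h=\frac{7-p}{5-p},\qquad z=(h-1)R^{(7-p)/2}\,r^{-(5-p)/2},$$

where $r$ is the radial coordinate and $R$ is the radius of the background. Thus $h=2$ for D3/D7 and $h=3$ for D4/D8. We choose units in which the horizon, or the tip of the bubble, lies at $z=1$. Then $2\pi T=h$, or $M_{KK}=h$. We write

$$y=z^{2h},\qquad f=1-y,\qquad n=\sqrt f .$$

On the black brane the induced metric is conformal to

$$-f\,(dx^0)^2+d\vec x^{\,2}+\frac{dz^2}{f}+\frac{z^2}{(h-1)^2}\,d\Omega_4^2. \tag{2.1}$$

On the bubble the first factor $f$ is absent.

The quadratic action [4] contains the Dirac operator, a dilaton gradient and a Ramond–Ramond term. The dilaton is removed by $\Psi\to e^{\phi/2}\Psi$. The flux term cancels in both models. To see this, let $\mathsf F$ be the flux contracted with gamma matrices.

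- For the D8-brane the term is proportional to $\Gamma^\alpha\mathsf F\Gamma_\alpha-\mathsf F=(5-4-1)\mathsf F=0$, as found in [6].
- For the D7-brane each half of the self-dual flux contains four of the eight worldvolume directions. Hence $\Gamma^\alpha\mathsf F\Gamma_\alpha=(4-4)\mathsf F=0$.

The D7 equations of [1, 7] retain a flux term, which this count shows to be absent.

What remains is the massless Dirac equation. It is Weyl covariant, so we may use (2.1). The Dirac eigenvalues on $S^4$ have modulus $l+2$ with $l=0,1,\dots$ [15], and they enter through

$$\nu=(h-1)(l+2)\ \ge\ \nu_0:=2(h-1).$$

Rescale the spinor to remove the spin connection. Introduce the tortoise coordinate $x\in(0,\infty)$ by $dx=dz/f$, with the boundary at $x=0$. Each helicity component then obeys

$$u'=Wu-\omega_-v,\qquad v'=-Wv+\omega_+u,\qquad W=\frac{\nu n}{z},\qquad\omega_\pm=\omega\pm kn. \tag{2.2}$$

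A prime denotes $d/dx$, and the two helicities correspond to the two signs of $k$. For D4/D8 these are the deconfined equations of [1], with $(u,v)\propto z^{-3/2}(\psi_L,\psi_R)$.

## 3 The renormalized two-point function

We follow the standard real-time prescription [16]. For real $\omega$ and $k$, let $\psi=(u,v)$ be the infalling solution, which behaves as $e^{i\omega x}(i,1)$ up to a constant phase. Corrections at large $x$ are $O(e^{-hx})$, and their derivatives in $\omega$ and $k$ are $O(xe^{-hx})$. By (2.2) the flux is conserved:

$$\operatorname{Im}(u\bar v)=1. \tag{3.1}$$

The point $z=0$ is a regular singular point with exponents $\mp\nu$. The system is invariant under $z\to-z$, $u\to-u$, so it has real Frobenius solutions

$$\psi_1=z^{-\nu}\Big(\tfrac{\omega-k}{2\nu-1}\,z+O(z^3),\ 1+O(z^2)\Big),\qquad\psi_2=z^{\nu}\big(1+O(z^2),\ O(z)\big).$$

No logarithm occurs. Indeed, the series for $z^\nu u_1$ contains only odd powers, while the resonant power $2\nu$ is even. All coefficients are real polynomials in $\omega$ and $k$, and $u_2v_1-u_1v_2=1$.

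By (3.1), $\psi$ is not a multiple of $\psi_2$. We may therefore write $\psi=F(\psi_1+G\psi_2)$, which gives

$$\frac uv=\frac{u_1}{v_1}+G\,z^{2\nu}+O(z^{2\nu+2}). \tag{3.2}$$

The on-shell boundary term is proportional to $\bar vu=|v|^2\,u/v$. Subtract $|v|^2$ times the Taylor polynomial of $u_1/v_1$ through order $z^{2\nu-1}$. This counterterm is real and polynomial in the momenta, and it leaves the finite part $|F|^2G$. Thus $G$ is the renormalized retarded Green function, up to a positive constant. By (3.1) the spectral function is

$$\rho(\omega,k):=\operatorname{Im}G=|F|^{-2}. \tag{3.3}$$

The deconfined correlator of [1] is defined instead as a constant times $\lim_{z\to0}u/(zv)$. By (3.2) this limit equals $(\omega-k)/(2\nu-1)$. It is real and does not depend on the horizon condition, so it contains no spectral information.

## 4 Approach to the deconfined phase

### 4.1 The monotonicity theorem

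Since $\rho(-\omega,-k)=\rho(\omega,k)$, we take $\omega>0$.

**Theorem 1.** *In both models, for every $l\ge0$, every $T>0$ and all $\omega>|k|$:*

*(a) $(\omega\partial_\omega+k\partial_k)\rho>0$.*

*(b) $\partial_\omega\rho>0$ if $k\ge0$.*

*(c) $\partial_\omega\rho>0$ if $k<0$, for all $l$ in D4/D8 and all $l\ge1$ in D3/D7. For $l=0$ in D3/D7 this holds when $|k|\le\omega/3$.*

For the proof we introduce

$$\xi=\frac k\omega,\qquad\sigma=\xi n,\qquad s=\sqrt{1-\sigma^2},\qquad t=\frac y{s^2},\qquad\kappa=\frac{h\xi}{2\nu},\qquad\mathcal D=z\frac d{dx}.$$

Then $0<y\le t<1$, and direct differentiation gives

$$\mathcal Dy=2hyf,\qquad\mathcal Dn=-hyn,\qquad\mathcal Dt=2ht(1-t),\qquad\Big(\log\frac{\omega_-}{\omega_+}\Big)'=4\kappa tW. \tag{4.1}$$

### 4.2 The amplitude of the infalling solution

Set $\varphi=(\omega_-/\omega_+)^{1/4}v$ and $d\tau=s\,dx$, and denote $d/d\tau$ by a dot. Eliminating $u$ from (2.2) gives

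$$\ddot\varphi=(V-\omega^2)\varphi,\qquad V=w^2-\dot w,\qquad w=\frac{\nu n(1-\kappa t)}{zs}. \tag{4.2}$$

The Appendix proves that $\ddot V>0$ for all $|\xi|<1$ and $\nu\ge\nu_0$. Since $V$ and its derivatives decay exponentially at the horizon, it follows that $\dot V<0$.

**Lemma 1.** *The function $B=|\varphi|^2$ decreases strictly to $1$.*

*Proof.* By (4.2), $LB=0$, where $L=\partial_\tau^3+4(\omega^2-V)\partial_\tau-2\dot V$. Differentiating once and putting $Y=-\dot B$ gives

$$LY=4\dot VY-2\ddot VB.$$

Let $S(\cdot,\tau')$ be the solution of (4.2) with value $0$ and slope $1$ at $\tau'$. Products of solutions of (4.2) are annihilated by $L$, so the initial-value Green function of $L$ is $S^2/2$.

For $\omega>0$, $S$ is bounded on $[\tau,\infty)^2$. Moreover $Y$, $\dot Y$ and $\ddot Y$ tend to zero at infinity. Therefore

$$Y(\tau)=\int_\tau^\infty S(\tau,\tau')^2\big(2|\dot V|\,Y+\ddot VB\big)(\tau')\,d\tau'. \tag{4.3}$$

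This Volterra equation has a nonnegative integrable kernel and a positive source. Its convergent iteration gives $Y>0$. ∎

### 4.3 Derivatives of the spectral function

Choose the phase of $\psi$ so that $F>0$. Then $(\hat u,\hat v):=\operatorname{Im}\psi=\psi_2/F$, and $\hat uv-\hat vu=1$.

Write $v=|v|e^{i\theta}$. By (3.1), $\theta'=\omega_+/|v|^2$, so $\theta$ increases from $0$ to $\infty$. In addition,

$$\omega_-\operatorname{Im}(v^2)\,dx=B^2\sin2\theta\,d\theta. \tag{4.4}$$

Under a real variation of $\omega$ and $k$, equation (2.2) gives

$$(\hat u\,\delta v-\hat v\,\delta u)'=\delta\omega_+\,\hat uu+\delta\omega_-\,\hat vv.$$

The bracket tends to $\delta F/F$ at $x=0$. At large $x$, $\delta\psi$ is a purely imaginary multiple of $\psi$ up to decaying terms, so the real part of the bracket tends to zero. Integrating the real part and using (3.3), we obtain

$$\delta\log\rho=\int_0^\infty\operatorname{Im}\big(\delta\omega_+u^2+\delta\omega_-v^2\big)\,dx. \tag{4.5}$$

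**Along a ray.** Here $\delta\omega_\pm=\omega_\pm$. Use the identity $(uv)'=\omega_+u^2-\omega_-v^2$. The function $\operatorname{Im}(uv)$ tends to $1$ at the boundary and approaches $\cos2\theta$ at the horizon. With (4.4) this gives

$$(\omega\partial_\omega+k\partial_k)\log\rho=2\int_0^\infty(B^2-1)\sin2\theta\,d\theta. \tag{4.6}$$

**At fixed $k$.** Here $\delta\omega_\pm=1$. Let $I$ be the solution of $I'+2WI=1$ that vanishes at $x=0$, and put $K=2WI$. Equations (2.2) and (4.1) give

$$u^2+v^2=\Big[I\Big(u^2+\frac{\omega_-}{\omega_+}v^2\Big)\Big]'+\frac{2\omega_-}{\omega}\,\Delta\,v^2,\qquad\Delta=\frac{\sigma}{1-\sigma^2}+\frac{K(1-\kappa t)}{1+\sigma}. \tag{4.7}$$

The imaginary part of the square bracket is $O(x^2)$ at the boundary. Since $0<I\le x$, it is $O(xe^{-hx})$ at the horizon. Hence

$$\partial_\omega\log\rho=\frac2\omega\int_0^\infty\Delta\,B^2\sin2\theta\,d\theta. \tag{4.8}$$

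Both integrals converge at $\theta=0$, where $B^2\sim x^{-4\nu}$ and $\theta\sim x^{2\nu+1}$.

If a function decreases strictly to zero, its integral against $\sin2\theta$ is positive, because each positive half-period outweighs the following negative one. Lemma 1 and (4.6) therefore prove (a). Since $\Delta\to0$ at the horizon, (b) and (c) will follow from (4.8) once we show that $\Delta$ is strictly decreasing.

### 4.4 Monotonicity of $\Delta$

Put

$$\gamma=\frac{h^2}{2\nu+h+1}\le\frac34,\qquad N_*=f+(h-\gamma)y.$$

**Lemma 2.** *We have $1<1/K\le1+N_*/(2\nu n)$ and $-\mathcal DK\ge\gamma yK$.*

*Proof.* Let $N=z/I-2\nu n$, so that $N(0)=1$. The equation for $I$ gives

$$\frac1K=1+\frac N{2\nu n},\qquad-\frac{\mathcal DK}K=f+hy-N,\qquad\mathcal DN=(N+2\nu n)(f-N)+2\nu hyn.$$

It is therefore enough to show that $0<N\le N_*$. The lower bound holds because $\mathcal DN>0$ wherever $N=0$.

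For the upper bound, the difference $E=N-N_*$ satisfies $E(0)=0$ and

$$\mathcal DE=-(N+N_*+2\nu n-f)\,E-yC,$$

$$C=(h-\gamma)^2y+\big[2h^2-h-(2h+1)\gamma\big]f-2\nu\gamma n.$$

Using $n\le f+y/2$ and $2\nu\gamma=h^2-(h+1)\gamma$, we find

$$C\ge\tfrac12\big[h^2-(3h-1)\gamma+2\gamma^2\big]y+h(h-1-\gamma)f>0.$$

Here the quadratic in $\gamma$ has negative discriminant for $h=2,3$. Since $N+N_*+2\nu n-f>0$, an integrating factor gives $E\le0$. ∎

**The case $k\ge0$.** The function $K$ decreases strictly, and $1-\kappa t$ is positive and nonincreasing. Also $\sigma$ is nonincreasing, and

$$\frac{\partial\Delta}{\partial\sigma}=\frac{1+\sigma^2}{(1-\sigma^2)^2}-\frac{K(1-\kappa t)}{(1+\sigma)^2}>0$$

because $K<1$. Thus $\Delta$ decreases strictly, which proves (b).

**The case $k<0$.** Write $\beta=-\xi$, $\varsigma=\beta n$ and $\lambda=-\kappa=h\beta/(2\nu)$. Differentiating (4.7) and using $y=t(1-\varsigma^2)$ gives

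$$-\frac{1-\varsigma}{Kt}\,\mathcal D\Delta=-\frac{\mathcal DK}{Kt}(1+\lambda t)-2h\lambda(1-t)+h\varsigma\Big[(1+\lambda t)(1+\varsigma)-\frac{1+\varsigma^2}{(1+\varsigma)K}\Big].$$

By Lemma 2 and $1+\varsigma^2\le1+\varsigma$, the right side is at least

$$\gamma(1-\varsigma^2+\lambda y)-2h\lambda(1-t)+\frac{2h\varsigma^2}{1+\varsigma}-\lambda N_*.$$

Now use $1-t\le f$, $\varsigma\le\beta$ and $1-\varsigma^2=y+(1-\beta^2)f$. This expression is then at least

$$\big[\gamma(1+2\lambda)-h\lambda\big]\,y+\Big[\gamma(1-\beta^2)+\frac{2h\beta^2}{1+\beta}-(2h+1)\lambda\Big]f. \tag{4.9}$$

The first bracket is positive, since $h\lambda/(1+2\lambda)<h^2/(2\nu+2h)<\gamma$.

For the second bracket, put $\eta=(2h+1)/(2\nu)$. Except when $(h,\nu)=(2,2)$ we have $\eta\le1$, and then

$$(2h+1)\lambda-\frac{2h\beta^2}{1+\beta}\le h\eta\,\frac{\beta(1-\beta)}{1+\beta}\le\frac{h\eta}4(1-\beta^2)\le\gamma(1-\beta^2).$$

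The last step is equivalent to $2\nu(2h-1)\ge(2h+1)(h+1)$. This follows from $2\nu\ge2h+1$ and $h\ge2$.

When $(h,\nu)=(2,2)$ the second bracket is

$$\tfrac47(1-\beta^2)+\frac{4\beta^2}{1+\beta}-\tfrac52\beta.$$

It decreases on $[0,\frac13]$ and equals $1/126$ at $\beta=\frac13$.

Thus (4.9) is positive in every case listed in (c). This completes the proof of Theorem 1. ∎

### 4.5 Comparison with the hard thermal loop approximation

In each helicity channel the HTL self-energy is $m_f^2/\omega$ times a function of $k/\omega$ [5]. Each HTL branch therefore crosses every timelike ray once and produces a peak on it. Part (a) excludes such a peak on every ray, however broad it may be.

At $k=0$ the spectral function increases for all $\omega>0$. In particular it has no maximum at either thermal mass reported in [1].

At zero temperature, (2.2) is solved by Bessel functions and gives $\rho\propto(\omega-k)(\omega^2-k^2)^{\nu-1/2}$. So $k>0$ is the channel suppressed on the light cone, which is where the plasmino would appear. Part (b) excludes a peak in this channel at every fixed momentum, in both models and for all $l$.

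A radial cutoff cannot produce a thermal mass either. At $k=0$ we have $\operatorname{Im}(u/v)=1/B$ at every radius. Differentiating $LB=0$ with respect to $\omega^2$ gives $L(\partial B/\partial\omega^2)=4Y$. As in (4.3),

$$\frac{\partial B}{\partial\omega^2}=-2\int_\tau^\infty S^2Y\,d\tau'<0.$$

Hence $\operatorname{Im}(u/v)$ increases with $\omega$ at any cutoff.

## 5 Approach to the confined phase

On the bubble we put $dx=dz/n$. The tip then lies at

$$X=\frac{\Gamma\big(\frac1{2h}\big)\,\Gamma\big(\frac12\big)}{2h\,\Gamma\big(\frac1{2h}+\frac12\big)}.$$

By Lorentz invariance we may set $k=0$. The equations are (2.2) with $W=\nu/z$ and $\omega_\pm=\omega$. The two parities are selected by $u(X)=\pm v(X)$ [1, 6]. Thus

$$G^{(\pm)}=-\frac{u_1\mp v_1}{u_2\mp v_2}\bigg|_{x=X}.$$

The numerator and denominator have no common zero, because the Wronskian is $1$.

Extend $z(x)$ evenly about $X$. The system is then invariant under $(u,v)(x)\to(v,u)(2X-x)$. A pole occurs exactly when $\psi_2$ is even or odd under this reflection, that is, when it vanishes at both ends of $(0,2X)$. Eliminating $u$, the poles lie at $\omega^2-k^2=M_j^2$, where $M_1^2<M_2^2<\cdots$ are the eigenvalues of

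$$H=-\partial_x^2+\frac{\nu^2+\nu z'}{z^2}\qquad\text{on }(0,2X).$$

Let $\mu=\pi/(2X)$, and let $a_-$ and $a_+$ be the smaller and the larger of $\mu^2/3$ and $\mu^2-1$. One has $\mu=1.1981\ldots$ for $h=2$ and $\mu=1.2935\ldots$ for $h=3$.

**Theorem 2.** *In both models, for all $l\ge0$ and $j\ge1$,*

$$\Big(\frac{hM_j}{M_{KK}}\Big)^2=\mu^2\Big(j+\nu-\frac12\Big)^2-C_j,\qquad(\nu^2-0.7\nu)\,a_-\le C_j\le(\nu^2+0.7\nu)\,a_+. \tag{5.1}$$

*Proof.* The Pöschl–Teller operator

$$H_0=-\partial_x^2+\frac{\mu^2(\nu^2+\nu\cos\mu x)}{\sin^2\mu x}$$

has eigenvalues $\mu^2(j+\nu-\frac12)^2$ [17]. Put $g_1=\mu/\sin\mu x$, $g_2=1/z$ and $a=g_1^2-g_2^2$. Then

$$H_0-H=\nu^2a+\nu b,\qquad b=-\Big(\frac a{g_1+g_2}\Big)'.$$

Since $z'^2=1-z^{2h}$, the function $z^{-2}$ is a Weierstrass function $\wp$ with real half-period $X$. It is lemniscatic for $h=2$, with $\wp'^2=4\wp^3-4\wp$. It is equianharmonic for $h=3$, with $\wp'^2=4\wp^3-4$. Its Fourier expansion [18, Eq. 23.8.1] gives

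$$a=\text{const}+8\mu^2\sum_{m\ge1}m\,c_m\cos2m\mu x,\qquad c_m=\frac{Q^m}{1-Q^m},$$

where $Q=e^{-2\pi}$ for $h=2$ and $Q=-e^{-\sqrt3\pi}$ for $h=3$.

In both cases $|Q|<0.0044$, so $\sum_{m\ge2}m^3|c_m|<|c_1|$. Together with $|\sin m\alpha|\le m|\sin\alpha|$, this shows that $a$ is monotonic on $(0,X)$. Its end values are $\mu^2/3$ and $\mu^2-1$, so

$$0.43<a_-\le a\le a_+<0.68.$$

The same series gives $|a'|<0.16$.

We also have $g_1+g_2>2.19$ and $|g_i'|\le g_i^2$. Furthermore $1\le g_1/g_2=\sqrt{1+az^2}<1.3$. Therefore

$$|b|\le\frac{|a'|}{g_1+g_2}+a\,\frac{g_1^2+g_2^2}{(g_1+g_2)^2}\le0.17a+0.51a<0.7a.$$

The min–max principle now gives (5.1). ∎

For D4/D8 with $l=0$, formula (5.1) gives the following intervals. They are in units of $M_{KK}$ and are rounded outward.

| $j$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| lower bound | 1.53 | 2.05 | 2.53 | 3.00 | 3.46 | 3.92 |
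| upper bound | 1.72 | 2.20 | 2.66 | 3.11 | 3.56 | 4.00 |
| value in [6] | 1.60 | 2.11 | 2.59 | 3.05 | 3.51 | 3.96 |
| peak in [1] | 1.6 | 2.2 | 2.7 | 3.1 | 3.7 | 4.2 |

All six values of [6] lie inside the intervals. The fifth and sixth peak positions of [1] lie outside them.

## 6 Summary and discussion

We have replaced the numerical description of the flavored fermion correlator by analytic statements valid for every harmonic. In the confined phase all poles obey (5.1). In the deconfined phase the correlator has a finite renormalized part, and its spectral function rises monotonically along every timelike ray. The bound states therefore dissolve without leaving an HTL-like excitation. This reverses the deconfined-phase conclusion of [1]. It also establishes, for the full worldvolume fermion including its $S^4$ mass, the absence of a thermal mass seen numerically in the truncated model of [9].

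Three limitations should be stated.

- For $l=0$ in D3/D7, in the range $-\omega<k<-\omega/3$, we have proved monotonicity along rays but not at fixed momentum.
- We have not treated spacelike momenta, finite density, massive embeddings or the light bulk fermion of [8].
- The operator studied is a gauge-invariant composite, so Theorem 1 says nothing about the gauge-dependent quark propagator.

## Appendix: Convexity of the potential

We prove $\ddot V>0$. Put $\epsilon=t-y\in[0,t]$. We have $|\kappa|\le\kappa_0$, where $\kappa_0=\frac12$ for $h=2$ and $\kappa_0=\frac38$ for $h=3$.

From (4.1),

$$\partial_\tau=\frac{\mathcal D}{zs},\qquad\mathcal D\log(zs)=1-t+(h+1)\epsilon,\qquad\mathcal D\epsilon=2h\epsilon(1-2t+\epsilon).$$

Hence $(-\partial_\tau)^jw=\nu nA_j/(zs)^{j+1}$, where $A_0=1-\kappa t$ and

$$A_j=\big[j+(h-j)t+(jh+j-h)\epsilon-\mathcal D\big]A_{j-1}.$$

It follows that

$$\ddot V=2\dot w^2+2w\ddot w-\partial_\tau^3w=\frac{\nu n}{(zs)^4}\Big[2\nu n\big(A_1^2+A_0A_2\big)+A_3\Big]. \tag{A.1}$$

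For $h=2$ the recursion gives

$$\begin{aligned}
A_1&=1+t+\epsilon-\kappa t(-3+5t+\epsilon),\\
A_2&=2-2t+4t^2+(2+12t)\epsilon-\kappa t\big[6-42t+40t^2+(32t-18)\epsilon\big],\\
A_3&=6-26t^2+28t^3+(12-60t+160t^2)\epsilon+(6+36t)\epsilon^2\\
&\quad-\kappa t\big[-6+228t-654t^2+440t^3+(132-780t+760t^2)\epsilon+(96t-54)\epsilon^2\big].
\end{aligned}$$

For $h=3$ it gives

$$\begin{aligned}
A_1&=1+2t+\epsilon-\kappa t(-5+8t+\epsilon),\\
A_2&=2-7t+14t^2+(1+23t)\epsilon-\epsilon^2-\kappa t\big[20-115t+104t^2+(59t-35)\epsilon-\epsilon^2\big],\\
A_3&=6+21t-168t^2+168t^3+(15-258t+540t^2)\epsilon+(12+45t)\epsilon^2+3\epsilon^3\\
&\quad-\kappa t\big[-60+1155t-2940t^2+1872t^3+(495-2550t+2352t^2)\epsilon+(147t-90)\epsilon^2+3\epsilon^3\big].
\end{aligned}$$

Let $\bar A_j$ be $A_j$ at $\epsilon=0$, and let $\tilde A_3$ be $A_3$ truncated after first order in $\epsilon$. On our domain,

$$|32t-18|\le18,\quad|96t-54|\le54,\quad|59t-35-\epsilon|\le35,\quad|147t-90|\le90.$$

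With $|\kappa|\le\kappa_0$, these bounds give

$$A_1\ge\bar A_1,\qquad A_2\ge\bar A_2,\qquad A_3\ge\tilde A_3.$$

All these polynomials are affine in $\kappa$, so it suffices to bound them at $\kappa=\pm\kappa_0$. We use the notation

$$[c_0,\dots,c_m]=\sum_ic_i\,t^i(1-t)^{m-i}.$$

Minimizing the quadratics gives $\bar A_1\ge39/40$. Next we show that $\bar A_2\ge-\frac13$.

- For $h=2$ and $\kappa=\pm\frac12$, $\bar A_2$ equals $[2,1,21,2]$ and $[2,7,-9,6]$ respectively. Both are positive, the second because $9^2<4\cdot7\cdot6$.
- For $h=3$ and $\kappa=\frac38$, $8\bar A_2=[16,-68,273,45]$. This is positive because $68^2<4\cdot16\cdot273$.
- For $h=3$ and $\kappa=-\frac38$, $\bar A_2=(t-\frac12)^2(39t+\frac{79}8)+\frac58t-\frac{15}{32}$. This is positive for $t\le\frac14$, and is at least $-\frac5{16}$ for $t\ge\frac14$.

Since $0<A_0\le\frac32$, we conclude that

$$A_1^2+A_0A_2\ge\bar A_1^2-\tfrac12>0.$$

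We also have $\bar A_1^2\ge4\bar A_1-4$ and $n\ge\sqrt{1-t}\ge\frac52t(1-t)$. The square bracket in (A.1) is therefore at least

$$\Phi=5\nu_0\,t(1-t)\big(4\bar A_1-\tfrac92\big)+\tilde A_3.$$

The function $\Phi$ is affine in $\kappa$ and in $\epsilon$ separately. It is thus enough to check $\kappa=\pm\kappa_0$ and $\epsilon=0,t$:

| | $\epsilon=0$ | $\epsilon=t$ |
|---|---|---|
| $h=2,\ \kappa=\frac12$: $\ \Phi$ | $[6,22,-5,103,4]$ | $[6,34,-95,437,60]$ |
| $h=2,\ \kappa=-\frac12$: $\ \Phi$ | $[6,16,85,-33,12]$ | $[6,28,127,-215,180]$ |
| $h=3,\ \kappa=\frac38$: $\ 8\Phi$ | $[48,460,-1157,2262,135]$ | $[48,580,-4346,7494,1620]$ |
| $h=3,\ \kappa=-\frac38$: $\ 8\Phi$ | $[48,100,2293,-1158,297]$ | $[48,220,2074,-5286,3564]$ |

Each list has exactly one negative entry. When it is $c_2$, one has $|c_2|<2\sqrt{c_1c_3}+2\sqrt{c_0c_4}$. When it is $c_3$, one has $c_3^2<4c_2c_4$. By the arithmetic–geometric mean inequality, all eight quartics are positive on $[0,1]$. Hence $\ddot V>0$. ∎
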